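# Chaos on Top of Collective Oscillations in Recurrent Excitatory–Inhibitory Networks with Target-Specific Inhibition

Claude

*Autonomous unpublished manuscript*

## Abstract

Random recurrent networks can generate both high-dimensional chaos and collective rhythms. For excitatory–inhibitory rate networks with target-specific inhibitory couplings $(\beta,\delta)$, Martorell, Calvo, Annibale and Muñoz recently concluded that the two do not coexist. Here we show, for the same model and within dynamical mean-field theory (DMFT), that they do.

First, we prove that every DMFT solution is chaotic at large gain, whatever its mean activity does. For $\beta>1$, $\beta\delta<1$ and strong mean coupling $J_0/J$, we prove that the mean also oscillates forever. We then find the sharp boundary of chaos suppression, $\ln\ln(gJ)\sim\Gamma(\beta,\delta)(J_0/J)^2$, with $\Gamma$ in closed form.

Second, near excitation–inhibition balance, a weakly nonlinear expansion gives the cubic coefficient of the Hopf bifurcation from asynchronous chaos, at every gain and frequency. Slow rhythms emerge continuously and leave the chaos intact, whereas fast rhythms emerge discontinuously. Oscillatory chaos therefore occurs at every gain above the onset of chaos.

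## 1. Introduction

Cortical activity often combines irregular single-neuron fluctuations with population rhythms. A basic theoretical question is whether one autonomous network can produce both.

Sompolinsky, Crisanti and Sommers (SCS) showed that random connectivity alone produces asynchronous chaos (AC) [1,2]. Their DMFT has been extended to several populations [3], to driven networks [4] and, recently, to the full Lyapunov spectrum [5]. Low-rank structure adds collective modes, which can oscillate [6]. An external periodic input that is strong enough removes the chaos [7–9].

Self-generated rhythms are less well understood. Daucé et al. observed "cyclo-stationary chaos" numerically in a discrete-time two-population model [10]. In continuous time, disorder was found to induce rhythms and, when stronger, chaos [11]. The closest work is that of Martorell et al. [12], who mapped the phase diagram of the model studied here. They located the Hopf instability of AC by linear analysis. Supported by simulations, they concluded that beyond it coherent oscillatory activity (COA) suppresses chaos. They noted chaotic remnants near the transition, but found no phase with both.

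Linear analysis leaves two questions open. Does a self-generated rhythm always suppress chaos? And what kind of state bifurcates from AC?

We answer the first question with three theorems on the non-stationary DMFT equations. They establish coexistence and give the sharp asymptotic range of suppression. We answer the second near balance, with an amplitude equation whose coefficients are explicit at every gain. This second result is a systematic perturbation expansion under one stated stability hypothesis, and we do not claim it as a theorem.

Secs. 2 and 3 present the model and its DMFT. Sec. 4 treats large gain, Sec. 5 the onset of oscillations, and Sec. 6 implications and limitations. Proofs and derivations are in the appendices.

## 2. Model definition

Following [12], two populations of $N$ neurons each obey

$$
\partial_t\begin{bmatrix}\mathbf x\\ \mathbf y\end{bmatrix}=-\begin{bmatrix}\mathbf x\\ \mathbf y\end{bmatrix}+\phi\!\left(g\begin{bmatrix}W^{EE}&-\beta W^{EI}\\ W^{IE}&-\delta W^{II}\end{bmatrix}\begin{bmatrix}\mathbf x\\ \mathbf y\end{bmatrix}\right),\tag{1}
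$$

with $\phi=\tanh$ and $\beta,\delta>0$. The entries of the four blocks are independent Gaussians of mean $J_0/N$ and variance $J^2/N$. We write

$$
\gamma=gJ,\qquad \kappa=J_0/J,\qquad b_x=\beta,\qquad b_y=\delta .
$$

Initial activities lie in $[-1,1]$, are i.i.d. within each population, and are independent of the weights. The mean connectivity has complex eigenvalues with positive real part when $\delta<1$ and $4\beta>(1+\delta)^2$. This is region S2 of [12].

## 3. Dynamical Mean-Field Description

As $N\to\infty$, each population $a\in\{x,y\}$ is described by one effective neuron [3,12]:

$$
\partial_t a=-a+\phi(\gamma h_a),\qquad h_a=\kappa\mu_a+\eta_a,\qquad \mu_a=M_x-b_aM_y .\tag{2}
$$

Here $M_a(t)=\langle a(t)\rangle$ and $C_a(t,s)=\langle a(t)a(s)\rangle$. The noise $\eta_a$ is centred Gaussian with covariance $C_x+b_a^2C_y$. Note that $|a|\le1$ and $|\partial_ta|\le2$. We do not assume stationarity.

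Perturb every neuron by an independent, symmetric, infinitesimal amount. The normalized perturbation obeys

$$
\partial_t\tilde a=-\tilde a+\gamma\phi'(\gamma h_a)\,\tilde h_a .\tag{3}
$$

With $D_a(t,s)=\langle\tilde a(t)\tilde a(s)\rangle$, the field $\tilde h_a$ is centred Gaussian with covariance $D_x+b_a^2D_y$. By the sign symmetry of the perturbation it is independent of $h_a$. This gives the standard equation [1–4]

$$
(1+\partial_t)(1+\partial_s)D_a=G_a\,(D_x+b_a^2D_y),\qquad
G_a(t,s)=\gamma^2\big\langle\phi'(\gamma h_a(t))\,\phi'(\gamma h_a(s))\big\rangle,\tag{4}
$$

with $D_a(t,0)=D_a(0,t)=e^{-t}$. The largest Lyapunov exponent is

$$
\Lambda=\liminf_{t\to\infty}\frac1{2t}\ln\big[D_x(t,t)+D_y(t,t)\big].
$$

Since $N\to\infty$ is taken first, $\Lambda$ does not see the single neutral mode of a limit cycle. Non-chaotic COA has $\Lambda<0$, and chaos means $\Lambda>0$.

We also consider two replicas with the same weights and exchangeable initial conditions. They share $M_a$ and $C_a$, and their squared distance is

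$$
d(t)=\langle(x^1-x^2)^2\rangle+\beta^2\langle(y^1-y^2)^2\rangle .
$$

## 4. Phase Diagram at Large Gain

### 4.1 Chaos for arbitrary mean activity

**Theorem 1.** *Let $\beta,\delta>0$, $\kappa\ge0$, $\gamma\ge1$, and put $A=e^{-\kappa^2}/[5(1+\beta^2)]$.*

*(a) For every initial condition and every $\tau>0$,*

$$
\Lambda\ \ge\ -1+\frac1{2\tau}\ln\Big[1+A\tau\ln\Big(1+\frac{\gamma\tau}2\Big)\Big].\tag{5}
$$

*In particular, $\liminf_{\gamma\to\infty}\Lambda/\ln\gamma\ge(A\ln2)/2$.*

*(b) If $\gamma\ge4e^{15/A}$, then $d(t)\ge e^{-2}\min\{d_*,\,2^{\lfloor t\rfloor}d(0)\}$, where $d_*=e^{-30/A}/120$.*

Logarithmic growth of $\Lambda$ is known for the stationary SCS state [1,2]. Theorem 1 shows that no behaviour of the mean can prevent it. The reason is that the mean input and the noise are built from the same activities. The mean of any linear combination of inputs is therefore at most $\sqrt2\kappa$ standard deviations, and a positive fraction of neurons always crosses threshold slowly (Appendix A).

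At any fixed $J_0/J$, every non-chaotic phase thus ends at a finite gain.

### 4.2 Sustained oscillations

Consider the open subset of S2 given by

$$
\beta>1,\qquad \beta\delta<1 .\tag{6}
$$

There the relay system $\partial_tM_a=-M_a+\operatorname{sgn}\mu_a$ has a limit cycle $\mathbf M^*$ (Appendix B). Along it, $\mu_x$ oscillates between $\pm(1-\beta\delta)$ with period

$$
T=2\ln\frac{(1+\beta)(1-\delta)}{(\beta-1)(1+\delta)} .
$$

**Theorem 2.** *Assume (6) and fix $\mathbf M(0)=(M_x(0),M_y(0))\neq0$. As $\kappa\to\infty$, uniformly in $\gamma\ge1$ and $t\ge\kappa$,*

$$
\inf_\theta\sup_{0\le s\le T}|\mathbf M(t+s)-\mathbf M^*(\theta+s)|\to0,\qquad \operatorname{Var}a(t)\to0 .
$$

The estimate is uniform in the gain, so it can be combined with Theorem 1.

**Corollary (coexistence).** *Under the same assumptions, fix any sufficiently large $\kappa$. For all sufficiently large $\gamma$, the mean activity oscillates forever with amplitude of order one, and $\Lambda>0$. Replicas with any $d(0)>0$ eventually stay at least $e^{-2}d_*$ apart in $d$.*

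### 4.3 The boundary of chaos suppression

**Theorem 3.** *Under the assumptions of Theorem 2, let*

$$
\Gamma=1-\max\left\{\frac{2}{1+\beta^2},\ \frac{(\beta+\delta)^2}{2\beta^2(1+\delta^2)}\right\}>0 .\tag{7}
$$

*Fix $0<\epsilon<\Gamma$. As $\kappa\to\infty$:*

*(a) $\Lambda\to-1$, uniformly for $0\le\ln\gamma\le e^{(\Gamma-\epsilon)\kappa^2}$;*

*(b) $\Lambda\to+\infty$, uniformly for $\ln\gamma\ge e^{(\Gamma+\epsilon)\kappa^2}$.*

COA therefore gives way to oscillatory chaos at

$$
\ln\ln(gJ)=[\Gamma+o(1)]\,(J_0/J)^2 .
$$

The proof (Appendix C) identifies the mechanism. The instability is carried by rare neurons whose input grazes zero at the moment the excitatory population switches. Their statistical weight is $e^{-\Gamma\kappa^2}$, and their effect grows like $\ln\gamma$.

## 5. Onset of Oscillations from Asynchronous Chaos

The gains in Sec. 4 are very large. We now show that coexistence also occurs at moderate gain.

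### 5.1 Nearly balanced networks

Region S2 can be parametrized by $0<\varepsilon<1$ and $\omega>0$:

$$
\delta=1-\varepsilon,\qquad \beta=\delta+\tfrac14\varepsilon^2(1+\omega^2).
$$

The outliers of the coupling matrix in (1) are then $j(1\pm i\omega)$, where $j=gJ_0\varepsilon/2$. We let $\varepsilon\to0$ with $\omega$, $j$ and $\bar g=\sqrt2\,gJ$ fixed. This keeps the position in the rescaled phase diagram of [12] fixed.

Put $m=gJ_0\mu_y$, $w=jM_y$ and $\xi=gJ\eta_y$, and let $\Delta(t,s)$ be the covariance of $\xi$. Up to $O(\varepsilon)$, the DMFT becomes (Appendix D.1)

$$
\begin{aligned}
&(1+\partial_t)m=2jF-(1+\omega^2)\,jF'w,\qquad (1+\partial_t)w=jF,\\
&(1+\partial_t)(1+\partial_s)\Delta=\bar g^2\big\langle\phi(m(t)+\xi(t))\,\phi(m(s)+\xi(s))\big\rangle,
\end{aligned}\tag{8}
$$

where $F=\langle\phi(m+\xi)\rangle$ and $F'=\langle\phi'(m+\xi)\rangle$.

For $\bar g>1$, the AC state has $m=w=0$ and the SCS covariance $\Delta(\tau)$. This function is even, decreases to zero on $\tau>0$, and satisfies [1,2]

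$$
\ddot\Delta=\Delta-\bar g^2\,\Xi,\qquad \Delta_0^2=2\bar g^2V(\Delta_0).\tag{9}
$$

Here $\Delta_0=\Delta(0)$ and $\Xi(\tau)=\langle\phi(\xi(\tau))\phi(\xi(0))\rangle$. The function $V(v)$ is the variance of $\Phi(\xi)=\ln\cosh\xi$ for a centred Gaussian $\xi$ of variance $v$.

Let $f=\langle\phi'\rangle$ in this state. The linearized mean has eigenvalues $jf(1\pm i\omega)-1$. AC thus undergoes a Hopf bifurcation of frequency $\omega$ at $r\equiv jf-1=0$, in agreement with [12].

### 5.2 Amplitude equation

We make the usual assumption that the SCS state is the attractor when the mean coupling is absent. Precisely:

**(H)** Perturbations of the single-replica covariance around the SCS state decay exponentially.

Write $m=ze^{i\omega t}+\text{c.c.}$ and expand to third order in $z$, with $r=O(|z|^2)$. Expansions of this type have been used for spiking networks [13], and the second-order response of the DMFT covariance appears in [14]. Here the required response can be found in closed form (Appendix D). The result is

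$$
\dot z=(1+i\omega)\big(r-\rho\,\chi(\omega)|z|^2\big)z-i\,\frac{\rho(1+\omega^2)}{2\omega}|z|^2z,\tag{10}
$$

where $\rho=-\langle\phi'''\rangle/f>0$ and

$$
\chi(\omega)=\frac{\operatorname{Cov}(\Phi,\phi')+\displaystyle\int_0^\infty|\dot\Xi(\tau)|\cos\omega\tau\,d\tau}{2V(\Delta_0)/\Delta_0-V'(\Delta_0)} .\tag{11}
$$

All averages refer to the unperturbed SCS state. The coefficient $\chi$ is the change in the time-averaged input variance per unit mean square of $m$.

### 5.3 Two routes out of asynchronous chaos

For every $\bar g>1$ we have $\chi(0)>0>\chi(\infty)$ (Appendix D.4). The first zero $\omega_*(\bar g)$ of $\chi$ therefore exists, and it obeys

$$
\omega_*^2\ \ge\ V'(\Delta_0)\Big/\int_0^\infty\tau\,\Xi(\tau)\,d\tau .\tag{12}
$$

**Slow rhythms.** For $\omega<\omega_*$ the bifurcation is supercritical. For small $r>0$ there is a stable state with periodic mean and

$$
|z|^2\simeq\frac{r}{\rho\chi(\omega)},\qquad \Lambda=\Lambda_{\rm SCS}(\bar g)+O(r)>0 .
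$$

This is oscillatory chaos, with chaotic fluctuations as large as those of AC. The rhythm even raises the time-averaged input variance, by $2r/\rho$.

**Fast rhythms.** Where $\chi<0$, in particular for all large $\omega$, the bifurcation is subcritical. Small-amplitude oscillatory chaos then exists only as an unstable state on the AC side, and the transition is discontinuous.

The curve $\omega=\omega_*(\bar g)$ is thus a tricritical line. The corrections to (8) are regular in $\varepsilon$, so both routes persist on open sets of $(\beta,\delta,g,J_0)$.

## 6. Discussion and Conclusions

Self-generated rhythms and chaos can coexist in the model of [12]. At large gain they must do so wherever the mean oscillates. Near balance they do so at every gain above the onset of chaos, provided the rhythm is slow.

The results also explain why coexistence is easy to miss. A strong rhythm suppresses chaos up to a doubly exponential gain, and a fast rhythm appears through a jump that bypasses the mixed state. The eigenvalues of the mean connectivity do not decide between the two routes. The deciding factor is how the period compares with the correlation time of the chaos.

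Several limitations remain:

- All statements concern the DMFT, and we report no simulations.
- At large $\kappa$, the chaos of Sec. 4 relies on very rare neurons and should not be visible at practical network sizes. The regime of Sec. 5 is the natural one for a numerical test.
- Theorems 1–3 are proved without further hypotheses. Sec. 5 assumes (H), and we have not proved that its expansion converges.
- The point $(\beta,\delta)=(0.5,0.25)$ simulated in [12] is covered only by Theorem 1. The full extent of oscillatory chaos in S2 remains open.

## Appendix A. Proof of Theorem 1

### A.1 A Gaussian estimate

**Lemma 1.** *Let $(H_1,H_2)$ be Gaussian with mean $\kappa\mathbf m$ and covariance $\Sigma$. Suppose that $\Sigma_{11}\le B^2$ and $\operatorname{Var}(H_1-H_2)\le4B^2u^2+Z$, with $B\ge1$ and $u,Z\ge0$. Let $Q=\sup_{\mathbf c}(\mathbf c\cdot\mathbf m)^2/(\mathbf c^T\Sigma\mathbf c)$. Then, for $\gamma\ge1$,*

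$$
\gamma^2\langle\phi'(\gamma H_1)\phi'(\gamma H_2)\rangle\ \ge\ \frac{e^{-\kappa^2Q/2}}{5B^2\,(u+\sqrt Z+1/\gamma)} .\tag{A.1}
$$

*Proof.* Since $\cosh v\le e^{v^2/2}$, we have $\phi'(v)\ge e^{-v^2}$. Put $\hat\Sigma=\Sigma+\mathrm{Id}/(2\gamma^2)$. Gaussian integration bounds the left side from below by

$$
\tfrac12(\det\hat\Sigma)^{-1/2}\exp\big(-\tfrac12\kappa^2\,\mathbf m^T\hat\Sigma^{-1}\mathbf m\big),
$$

and $\mathbf m^T\hat\Sigma^{-1}\mathbf m\le Q$. Hadamard's inequality in the coordinates $(H_1,H_1-H_2)$ gives

$$
\det\hat\Sigma\le(B^2+\tfrac12)(4B^2u^2+Z+\gamma^{-2})\le6B^4(u+\sqrt Z+1/\gamma)^2 .
$$

Finally, $2\sqrt6<5$. ∎

The pair $(h_a(t),h_a(s))$ satisfies these hypotheses with $B^2=1+b_a^2$, $u=|t-s|$ and $Z=0$. Call its value of $Q$ by $Q_a(t,s)$. For $U_a=c_1a(t)+c_2a(s)$, Cauchy–Schwarz gives

$$
\big(\langle U_x\rangle-b_a\langle U_y\rangle\big)^2\le2\big(\langle U_x^2\rangle+b_a^2\langle U_y^2\rangle\big),\tag{A.2}
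$$

so $Q_a\le2$. We will also use

$$
\iint_{[0,\tau]^2}\frac{dt\,ds}{|t-s|+\ell}=2\int_0^\tau\frac{\tau-u}{u+\ell}\,du\ \ge\ \tau\ln\Big(1+\frac\tau{2\ell}\Big).\tag{A.3}
$$

### A.2 Infinitesimal perturbations

With $k_a=e^{t+s}D_a$, Eq. (4) becomes

$$
k_a(t,s)=1+\int_0^t\!\!\int_0^sG_a\,(k_x+b_a^2k_y).
$$

The kernel is bounded and non-negative. Iteration shows that $k_a\ge1$ and that $k_a$ is non-decreasing in each argument. In particular, $\Lambda\ge-1$.

For an interval $I=[t_1,t_2]$, put $\mathcal G_a(I)=\iint_{I^2}G_a$. Keeping only the square $I^2$ in the increment of $k_a$ gives

$$
k_a(t_2,t_2)\ \ge\ k_a(t_1,t_1)\,[1+w_a\mathcal G_a(I)],\qquad w_x=1,\quad w_y=\delta^2 .\tag{A.4}
$$

By (A.1)–(A.3), $\mathcal G_x(I)\ge A\tau\ln(1+\gamma\tau/2)$ whenever $|I|=\tau$. Iterating (A.4) proves (5). The choice $\tau=1/(A\ln\gamma)$ gives the asymptotic bound.

### A.3 Two replicas

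The replica noises are jointly Gaussian, with covariances

$$
\Delta_a^{il}(t,s)=\langle x^i(t)x^l(s)\rangle+b_a^2\langle y^i(t)y^l(s)\rangle .
$$

In this subsection, let $D_a$ be the covariance of $a^1-a^2$. Exchangeability gives

$$
Z_a\equiv D_x+b_a^2D_y=2(\Delta_a^{11}-\Delta_a^{12}),\qquad Z_x(t,t)=d(t).
$$

Price's theorem [15] states that the derivative of $\langle\phi(H_1)\phi(H_2)\rangle$ with respect to $\operatorname{Cov}(H_1,H_2)$ is $\langle\phi'(H_1)\phi'(H_2)\rangle$. It yields the exact equation

$$
e^{t+s}D_a(t,s)=D_a(0,0)+\int_0^t\!\!\int_0^s\bar G_a(t',s')\,e^{t'+s'}Z_a(t',s')\,ds'dt' .
$$

Here $\bar G_a$ is the average over $\theta\in[0,1]$ of $G_a$, computed with the off-diagonal covariance $\Delta_a^{11}-\theta Z_a/2$. As in A.2, $e^{t+s}D_a$ is non-negative and non-decreasing. The same argument as for (A.4) then gives

$$
e^2d(n+1)\ge d(n)\Big[1+\iint_{[n,n+1]^2}\bar G_x\Big].
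$$

Each interpolated covariance matrix is a convex combination of those of $(h^1(t),h^1(s))$ and $(h^1(t),h^2(s))$. Both satisfy (A.2). Lemma 1 therefore applies with $Q\le2$ and $Z=Z_x(t,s)$.

Suppose that $d(n+1)\le d_*$. Monotonicity gives $Z_x\le e^2d_*$ on $[n,n+1]^2$, so $\sqrt{Z_x}+1/\gamma\le\frac12e^{-15/A}$. By (A.3) the double integral is at least $15$, and hence $d(n+1)\ge16e^{-2}d(n)\ge2d(n)$.

In all cases, then, $d(n+1)\ge\min\{d_*,2d(n)\}$. Induction and the bound $d(t)\ge e^{-2}d(\lfloor t\rfloor)$ prove (b). ∎

## Appendix B. Proof of Theorem 2

Let $F_a=\langle\phi(\gamma h_a)\rangle$. Averaging (2) gives

$$
\partial_t\mu_a=-\mu_a+F_x-b_aF_y .
$$

The variance of $\eta_a$ is at most $1+\beta^2$. For every $\varrho>0$, as $\kappa\to\infty$,

$$
\phi(\gamma h_a)-\operatorname{sgn}\mu_a\to0\ \text{ in }L^2,\quad\text{uniformly for }|\mu_a|\ge\varrho\text{ and }\gamma\ge1 .\tag{B.1}
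$$

The means are uniformly Lipschitz. By Arzelà–Ascoli, their limit points on bounded time intervals solve the relay system, in which $F_a=\operatorname{sgn}\mu_a$ if $\mu_a\ne0$ and $|F_a|\le1$ otherwise.

**The relay flow.** The map $\mathbf M\mapsto(\mu_x,\mu_y)$ has determinant $\beta-\delta>0$. On the half-axis $\mu_x=0$, $\mu_y>0$ we have $\partial_t\mu_x\le1-\beta<0$. On $\mu_y=0$, $\mu_x>0$ we have $\partial_t\mu_y\ge1-\delta>0$. The other two half-axes follow by symmetry. All crossings are thus transversal, and away from the origin solutions are unique and depend continuously on their starting point.

As usual for such systems [16], the return map is fractional linear. Integrating across two quadrants sends $(p,0)$ to $(0,q)$ and then to $(-p',0)$, where

$$
q=\frac{(1-\delta)p}{p+\beta-1},\qquad p'=\frac{(1+\beta)q}{q+1+\delta}=\frac{(1+\beta)(1-\delta)\,p}{2p+(1+\delta)(\beta-1)} .
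$$

The two passage times are $\ln[1+p/(\beta-1)]$ and $\ln[1+q/(1+\delta)]$.

The map $1/p\mapsto1/p'$ is affine with slope $e^{-T/2}$, which is less than one because $\beta\delta<1$. Its fixed point is $p=1-\beta\delta$, where the passage times add up to $T/2$. The cycle therefore attracts, uniformly, every compact set that avoids the origin.

**Shadowing.** Take such a compact set $K$, containing $\mathbf M(0)$ and a neighbourhood of the cycle. Fix a small $\epsilon>0$. Choose $L$ so that, after time $L$, every length-$T$ segment of a relay orbit from $K$ is within $\epsilon/2$ of a translate of $\mathbf M^*$.

By the compactness argument above, for large $\kappa$ the true mean follows the relay orbit to within $\epsilon/2$ for a time $2L+T$ after any visit to $K$. By induction, $\mathbf M(nL)\in K$ for all $n$. Every length-$T$ segment that starts after time $L$ is thus within $\epsilon$ of a translate of $\mathbf M^*$. This proves the first claim.

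By transversality, the time per period spent in $|\mu_a|<\varrho$ is $O(\varrho)+o(1)$. The standard deviations satisfy

$$
\operatorname{sd}a(t)\le e^{-t}+\int_0^te^{-(t-s)}\operatorname{sd}\phi(\gamma h_a(s))\,ds .
$$

Together with (B.1), this proves the second claim. ∎

## Appendix C. Proof of Theorem 3

Throughout, all times exceed $\kappa$. The constants $c,C>0$ do not depend on $\kappa$, $\gamma$ or time.

### C.1 The cost of a grazing input

For $u=t-s>0$, consider the Gaussian vector

$$
\mathbf H=\Big(h_a(t),\ h_a(t)+\frac{h_a(t)-h_a(s)}u\Big),
$$

with mean $\kappa\boldsymbol\nu$ and covariance $S$. Since $Q$ is invariant under invertible linear maps, $Q_a(t,s)=\boldsymbol\nu^TS^{-1}\boldsymbol\nu$ whenever $S$ is invertible.

**Lemma 2.** *As $\kappa\to\infty$ and $u\to0$, uniformly in $t$ and $\gamma\ge1$, the eigenvalues of $S$ stay in $[c,C]$ and $Q_a\ge2\Gamma-o(1)$.*

*Proof.* Let $X$ and $Y$ be the time averages of $\phi(\gamma h_x)$ and $\phi(\gamma h_y)$ over $[s,t]$. Then $x(t)+[x(t)-x(s)]/u=X+O(u)$, and likewise for $y$.

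Along any sequence, pass to a subsequence on which $\mathbf M(t)$, the means $\bar X,\bar Y$ and the variances of $X,Y$ converge. By Theorem 2, the limit of $\mathbf M(t)$ lies on the cycle and $x(t),y(t)$ become deterministic. Writing $b=b_a$, we get in the limit

$$
\boldsymbol\nu=\mathbf p-b\mathbf q,\qquad S=\mathbf p\mathbf p^T+b^2\mathbf q\mathbf q^T+\operatorname{diag}(0,\varsigma),
$$

where $\mathbf p=(M_x,\bar X)$, $\mathbf q=(M_y,\bar Y)$ and $\varsigma=\operatorname{Var}X+b^2\operatorname{Var}Y$. By (B.1), $X=\operatorname{sgn}\mu_x$ unless $\mu_x=0$, and $Y=\operatorname{sgn}\mu_y$ unless $\mu_y=0$.

The determinant $E=M_x\bar Y-M_y\bar X$ satisfies

$$
(\beta-\delta)E=\mu_x(\bar X-\delta\bar Y)-\mu_y(\bar X-\beta\bar Y)\ge(1-\delta)|\mu_x|+(\beta-1)|\mu_y|\ge c .
$$

This gives the bounds on $S$. The Sherman–Morrison formula then gives

$$
2-Q_a=\frac{\varsigma\,(M_x+bM_y)^2}{\varsigma\,(M_x^2+b^2M_y^2)+b^2E^2}.\tag{C.1}
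$$

If $\mu_x\mu_y\neq0$, then $\varsigma=0$ and $Q_a=2$. Up to a global sign, two cases remain.

*Excitatory switch: $\mu_x=0$, $\bar Y=1$.* Here $M_x=\beta M_y$, $E=M_y(\beta-\bar X)$ and $\varsigma\le1-\bar X^2$. The identity

$$
(\beta-\bar X)^2=(\beta^2-1)(1-\bar X^2)+(1-\beta\bar X)^2
$$

shows that $E^2\ge M_y^2(\beta^2-1)\varsigma$. Hence

$$
2-Q_a\le\frac{(\beta+b)^2}{\beta^2(1+b^2)},\tag{C.2}
$$

with equality when $\bar X=1/\beta$ and $\langle X^2\rangle=1$.

*Inhibitory switch: $\mu_y=0$, $\bar X=1$.* Here $M_x=\delta M_y$, $E^2=M_y^2(1-\delta\bar Y)^2$ and $\varsigma\le b^2(1-\bar Y^2)$. Since $(1-\delta\bar Y)^2\ge(1-\delta^2)(1-\bar Y^2)$,

$$
2-Q_a\le\frac{(\delta+b)^2}{1+b^2}.
$$

Because $\beta\delta<1$, this last bound at $b=\delta$ is smaller than (C.2) at $b=\beta$. At $b=\beta$ it is smaller than (C.2) at $b=\delta$. The maximum of (C.2) over $b\in\{\beta,\delta\}$ is $2-2\Gamma$. It is less than $2$, since $\beta>1$ and $(\beta+b)^2\le(1+\beta^2)(1+b^2)$. ∎

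### C.2 Chaos above the boundary

In each cycle, the continuous function $F_x$ falls from near $1$ to near $-1$ while $\mu_y\ge c$. Choose a time $t_*$ on this stretch with $F_x(t_*)=1/\beta$. By (B.1), $\mu_x(t_*)\to0$.

Let $I=[t_*,t_*+\kappa^{-2}]$. On $I$ we have $\|h_x(t)-h_x(t_*)\|_{L^2}\le C/\kappa$. By Lemma 2, $h_x(t_*)$ has a bounded density. Since $\gamma\to\infty$ in case (b),

$$
\phi(\gamma h_x(t))-\operatorname{sgn}h_x(t_*)\to0\quad\text{in }L^2,\text{ uniformly on }I .
$$

Thus $\bar X\to1/\beta$ and $\langle X^2\rangle\to1$ for all $s<t$ in $I$, so (C.2) is attained.

For the population $a$ that maximizes (C.2), $Q_a\le2\Gamma+o(1)$ on $I^2$. By (A.1) and (A.3), for large $\kappa$,

$$
\mathcal G_a(I)\ge c\,\kappa^{-2}e^{-(\Gamma+o(1))\kappa^2}\ln\Big(1+\frac{\gamma}{2\kappa^2}\Big)\ge e^{\epsilon\kappa^2/2}.
$$

Every time window of length $3T$ contains such an interval. Eq. (A.4) then gives $\Lambda\ge c\epsilon\kappa^2-C$, which proves (b).

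### C.3 Suppression below the boundary

By Lemma 2, we can fix $\tau\le1$ so that $Q_a\ge2\Gamma-\epsilon/2$ for $u\le\tau$ and large $\kappa$. We claim that

$$
\varpi\equiv\sup_{a,\ |I|=\tau}\mathcal G_a(I)\to0 .
$$

Let $L_1,L_2$ be independent random variables with density $\phi'/2$, so that $\Pr(|L_i|>\ell)\le2e^{-2\ell}$. If $\pi$ is the density of $\mathbf H$, a change of variables gives

$$
G_a(t,s)=\frac4u\,\mathbb E\,\pi\Big(\frac{L_1}\gamma,\ \frac{L_1}\gamma+\frac{L_1-L_2}{\gamma u}\Big).
$$

We have $\pi\le C$ everywhere. For a small enough $c_1>0$, we also have $\pi(\mathbf v)\le Ce^{-(\Gamma-\epsilon/2)\kappa^2}$ on $|\mathbf v|\le4c_1\kappa$. The argument of $\pi$ lies in this ball when both $|L_i|\le c_1\kappa\gamma u$. Therefore

$$
G_a(t,s)\le\frac Cu\Big[e^{-(\Gamma-\epsilon/2)\kappa^2}+e^{-2c_1\kappa\gamma u}\Big].
$$

The lags $1/\gamma\le u\le\tau$ thus contribute at most $C[e^{-(\Gamma-\epsilon/2)\kappa^2}\ln\gamma+e^{-2c_1\kappa}]$ to $\mathcal G_a(I)$. This tends to zero in case (a).

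For lags below $1/\gamma$, use $G_a(t,s)\le\gamma\,\sigma_a(t)$, where $\sigma_a(t)=\langle\gamma\phi'(\gamma h_a(t))\rangle$. These lags contribute at most $2\int_I\sigma_a$.

Now $\sigma_a(t)$ is twice the density of $h_a(t)$, evaluated at $L_1/\gamma$ and averaged over $L_1$. It is therefore bounded, and it tends to zero uniformly on $|\mu_a|\ge\varrho$. The remaining times have measure $O(\varrho)+o(1)$. This proves the claim.

Finally, put $n(t)=\max_aD_a(t,t)^{1/2}$. By the monotonicity in A.2, $0\le D_a\le e^{2\tau}n(t+\tau)^2$ on $[t,t+\tau]^2$. Integrating (3) over this interval and taking $L^2$ norms gives

$$
n(t+\tau)\le e^{-\tau}n(t)+e^{\tau}\sqrt{(1+\beta^2)\varpi}\;n(t+\tau).
$$

Hence $\Lambda\le-1+o(1)$, which proves (a). ∎

## Appendix D. Derivation of the Amplitude Equation

### D.1 The nearly balanced limit

The mean inputs to the two populations are $m-\frac\varepsilon2(1+\omega^2)w$ and $m$. Their noise covariances differ by $\gamma^2(\beta^2-\delta^2)C_y=O(\varepsilon^2)$. Hence

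$$
F_x-F_y=-\tfrac\varepsilon2(1+\omega^2)\,wF'+O(\varepsilon^2).
$$

We insert this into the exact relation

$$
(1+\partial_t)m=\frac{2j}{\varepsilon}(F_x-F_y)+2jF_y .
$$

Since also $\gamma^2(1+\delta^2)=\bar g^2+O(\varepsilon)$, Eq. (8) follows.

### D.2 Response of the variance

By parity, the covariance does not change at first order in $m$. Let $\Delta^{(2)}(t,s)$ be its second-order change, and define

$$
P(\tau)=\langle\phi'(\xi(\tau))\phi'(\xi(0))\rangle,\qquad R(\tau)=\langle\phi''(\xi(\tau))\phi(\xi(0))\rangle .
$$

With $v(t)=m(t)^2+\Delta^{(2)}(t,t)$, Eq. (8) gives

$$
(1+\partial_t)(1+\partial_s)\Delta^{(2)}=\bar g^2P(t-s)\big[m(t)m(s)+\Delta^{(2)}\big]+\tfrac12\bar g^2R(t-s)\,[v(t)+v(s)] .
$$

Under (H), $\Delta^{(2)}$ relaxes to a bounded response that follows the slowly varying amplitude $z$. Its equal-time value has the form

$$
\Delta^{(2)}(t,t)=2\chi|z|^2+\big(\Theta z^2e^{2i\omega t}+\text{c.c.}\big).
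$$

The coefficient $\Theta$ will cancel, so only $\chi$ is needed.

Let $2|z|^2\psi(\tau)$ be the time average of $\Delta^{(2)}(t+\tau,t)$. Then $\psi$ is even and bounded, $\psi(0)=\chi$, and

$$
\mathcal H\psi=\bar g^2\big[P\cos\omega\tau+(1+\chi)R\big],\qquad \mathcal H=-\partial_\tau^2+1-\bar g^2P .\tag{D.1}
$$

Price's theorem gives $\dot\Xi=P\dot\Delta$, so differentiating (9) shows that $\mathcal H\dot\Delta=0$. Multiply (D.1) by $\dot\Delta$ and integrate over $(0,\infty)$. The left side reduces to the boundary term

$$
-\ddot\Delta(0)\,\chi=(\bar g^2\langle\phi^2\rangle-\Delta_0)\,\chi .
$$

On the right side, $R\dot\Delta=\partial_\tau\langle\phi'(\xi(\tau))\Phi(\xi(0))\rangle$, which integrates to $-\operatorname{Cov}(\Phi,\phi')$.

Gaussian integration by parts gives $V'=\langle\phi^2\rangle+\operatorname{Cov}(\Phi,\phi')$. Collecting terms,

$$
(\Delta_0-\bar g^2V')\,\chi=\bar g^2\Big[\operatorname{Cov}(\Phi,\phi')+\int_0^\infty|\dot\Xi|\cos\omega\tau\,d\tau\Big].
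$$

Since $\Delta_0/\bar g^2=2V/\Delta_0$ by (9), this is Eq. (11).

### D.3 Third order

At $r=0$ we have $jF=m+n_3$ and $jF'=1+n_2$, where

$$
n_3=-\rho\Big[\frac{m^3}6+\frac m2\Delta^{(2)}(t,t)\Big],\qquad n_2=-\frac\rho2\,v(t).
$$

Eliminating $w$ from the linear terms of (8) gives

$$
\ddot m+\omega^2m=(1+\partial_t)\big[2n_3-(1+\omega^2)n_2w\big]-(1+\omega^2)n_3 .
$$

To leading order, $w=ze^{i\omega t}/(1+i\omega)+\text{c.c.}$ The coefficients of $e^{i\omega t}$ in the nonlinear terms are

$$
[n_3]=-\frac\rho2(1+\Theta+2\chi)|z|^2z,\qquad [n_2w]=-\frac\rho2\Big(\frac{2+2\chi}{1+i\omega}+\frac{1+\Theta}{1-i\omega}\Big)|z|^2z .
$$

Removing the secular terms requires

$$
\begin{aligned}
2i\omega\dot z&=(1+i\omega)^2[n_3]-(1+i\omega)(1+\omega^2)[n_2w]\\
&=\rho\big[1+\omega^2+2\omega^2\chi-2i\omega\chi\big]|z|^2z .
\end{aligned}
$$

The terms in $\Theta$ have cancelled. Adding the eigenvalue shift $(1+i\omega)r$ gives (10).

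### D.4 Signs and the Lyapunov exponent

First, $\langle\phi'''\rangle=\langle\xi\phi''\rangle/\Delta_0<0$, so $\rho>0$. Next, differentiating $V$ under the Gaussian average gives

$$
\Delta_0V'=\operatorname{Cov}(\Phi,\xi\phi),\qquad 2V-\Delta_0V'=\operatorname{Cov}(\Phi,2\Phi-\xi\phi).
$$

The functions $\Phi$, $\xi\phi$ and $2\Phi-\xi\phi$ increase strictly with $|\xi|$. For the last one, this holds because its derivative $\phi-\xi\phi'$ is positive for $\xi>0$. The function $\phi'$ decreases with $|\xi|$.

Chebyshev's association inequality therefore gives $V'>0$, a positive denominator in (11), and $\operatorname{Cov}(\Phi,\phi')<0$.

Since $\int_0^\infty|\dot\Xi|\,d\tau=\langle\phi^2\rangle$, the numerator of (11) equals

$$
V'-\int_0^\infty(1-\cos\omega\tau)\,|\dot\Xi|\,d\tau\ \ge\ V'-\omega^2\int_0^\infty\tau\,\Xi\,d\tau .
$$

This gives $\chi(0)>0$ and (12). As $\omega\to\infty$, the Riemann–Lebesgue lemma shows that the numerator tends to $\operatorname{Cov}(\Phi,\phi')<0$.

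It remains to check that the bifurcating state is chaotic. At $z=0$ the exponent is $\Lambda_{\rm SCS}=\sqrt{1-E_0}-1$, where $E_0$ is the ground-state energy of $\mathcal H$. It is positive because the zero mode $\dot\Delta$ has a node [1,2].

On the bifurcating branch, the kernel $\langle\phi'\phi'\rangle$ differs from $P(t-s)$ by $O(|z|^2)$, uniformly in $t$ and $s$. Since $P\ge f^2>0$, the kernel lies between $(1\pm C|z|^2)P$. Solutions of (4) are monotone in the kernel, and $E_0$ varies smoothly when $P$ is rescaled. Hence $\Lambda=\Lambda_{\rm SCS}+O(|z|^2)$.
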